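\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\reach}{\rightsquigarrow}

\title{Equivalent Choice Functions via Unions of Offers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of \citet{Schlegel2020} on matching
with contracts when students' preferences are monotone in contract
terms. A choice function is equivalent to one that satisfies
substitutability and the law of aggregate demand if and only if it
satisfies the observable versions of these conditions. The proof rests
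on one fact: any two observable sets of offers can be merged.

The same fact yields group-strategy-proofness of deferred acceptance by
counting. With a direct argument for necessity, we obtain a
self-contained proof of Schlegel's maximal domain result.
\emph{JEL-classification:} C78, D47
\end{abstract}

\section{Introduction}

Many clearing houses decide both who is matched to whom and on what
terms, such as a stipend, a salary or a length of service. If colleges
regard contracts as substitutes and obey the law of aggregate demand,
deferred acceptance is stable, and no group of students can make all its
members better off by misreporting \citep{HM2005,HK2009}.

Often it is clear which of two terms at the same college a student
prefers. For such monotone preferences, \citet{Schlegel2020} shows that
the two classical conditions are essentially the only way to guarantee a
stable and strategy-proof mechanism. His central theorem concerns a
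choice function that satisfies the conditions only along the sequences
of offers that the college can actually observe. It says that this
function can be replaced by one that satisfies them everywhere, without
changing any outcome of the cumulative offer algorithm.

The original proof starts from an order-independence lemma for maximal
offer sequences. That lemma is proved by induction on the set of
available contracts, by deleting a contract and comparing two maximal
sequences with a third. A comparison of nested observable sets is then
derived from it. To reach the characterization, the original paper
imports two further results: the group-strategy-proofness theorem of
\citet{HK2009} and a necessity theorem of \citet{HKW2021}.

In this paper, we start instead from the following statement:
\begin{quote}
If $A$ and $B$ are observable sets of offers, then a college that has
received $A$ can go on to receive exactly $A\cup B$.
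\end{quote}
Its proof takes a few lines, because the induction hypothesis can be
used with the two sets in either order. It replaces both the
order-independence lemma and the comparison of nested sets, and gives
the equivalence theorem and its converse (Theorems~\ref{main}
and~\ref{converse}) without any analysis of maximal sequences. The
equivalent choice function is the one that Schlegel constructs. This is
unavoidable, since we show that it is unique (Remark~\ref{unique}).

We then dispense with the two imported results. Merging the offers of a
truthful and a manipulated run proves group-strategy-proofness by a
single count (Proposition~\ref{sufficient}), with no appeal to the
lattice of stable allocations, student-optimality or the rural hospitals
theorem. Necessity follows from a truncation argument
(Proposition~\ref{necessary}). Thus the characterization
(Corollary~\ref{domain}) is proved from the definitions alone.

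\subsection{Related Literature}

Theorems~\ref{main} and~\ref{converse}, Proposition~\ref{sufficient} and
Corollary~\ref{domain} are Theorems~1 and~2 and Corollaries~1 and~2 of
\citet{Schlegel2020}, in the numbering of the arXiv version. The
observable conditions and their necessity are due to \citet{HKW2021}.
Our contribution lies in the proofs. \citet{Jagadeesan2019} introduces a
related notion of equivalence for unrestricted preferences.

Closure under unions is the characteristic property of antimatroids
\citep{KLS1991}, and appending one sequence to another is the usual way
to establish it. \citet{Ishida2026} does so for the proposals in a fixed
marriage problem. Offer sequences are also combined in \citet{HKW2021},
while Schlegel's lemma follows \citet{HirataKasuya2014}. In our setting,
rejections are only assumed to persist along each single sequence. This
is why the union has to be reached from both sets.

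\citet{HirataKasuya2026} obtain group-strategy-proofness for
unrestricted preferences from ``strong'' observable conditions, which
assume the comparison of nested observable sets. \citet{DoganErdil2026}
obtain it from a density condition on colleges' preferences. Our
counting argument borrows the device of looking at a last rejection from
the proof of the blocking lemma in \citet{GaleSotomayor1985}. Our
necessity argument adapts the truncation technique of
\citet{HirataKasuya2017}, and it uses an auxiliary unit demand college
as \citet{HM2005} and \citet{HKW2021} do.

\section{Model and Known Results}

\subsection{Model}

The model is that of \citet{Schlegel2020}. Let $C$, $S$ and $T$ be
finite sets of {\bf colleges}, {\bf students} and {\bf terms}, with $T$
totally ordered by $\vartriangleright$. Let
$X\subseteq C\times S\times T$ be the set of {\bf contracts}
$x=(x_C,x_S,x_T)$. For $Y\subseteq X$, we write $Y_i$ for the contracts
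in $Y$ that involve agent $i$. An {\bf allocation} is a set $Y$ with
$|Y_s|\le1$ for all $s\in S$. In this case we identify $Y_s$ with the
contract of $s$ or with the outside option $\emptyset$.

We say that $x$ is {\bf above} $y$, and $y$ is {\bf below} $x$, if they
involve the same college and student and $x_T\vartriangleright y_T$. The
set $Y^{\min}$ consists of the members of $Y$ that have no member of $Y$
below them. The set $\U(Y)$ consists of the members of $Y$ and all
contracts above them.

A {\bf choice function} $Ch_c$ selects an allocation
$Ch_c(Y)\subseteq Y$ from each $Y\subseteq X_c$ and rejects
$R_c(Y):=Y\setminus Ch_c(Y)$. It is required to satisfy the
{\bf irrelevance of rejected contracts (IRC)} \citep{AS2013}:
\[
Ch_c(Y)\subseteq Z\subseteq Y\ \Rightarrow\ Ch_c(Z)=Ch_c(Y).
\]
It is {\bf monotone in contract terms} if always
$Ch_c(Y)\subseteq Y^{\min}$. For a {\bf choice profile}
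$Ch=(Ch_c)_{c\in C}$ and $Y\subseteq X$, we put
$Ch(Y):=\bigcup_c Ch_c(Y_c)$ and $R(Y):=Y\setminus Ch(Y)$.

Student $s$ has a strict preference $\succeq_s$ over
$X_s\cup\{\emptyset\}$. All preferences, true or reported, are
{\bf monotone}: $x\succ_s y$ whenever $x$ is above $y$. A contract is
{\bf acceptable} if its student prefers it to $\emptyset$.

\subsection{Stable Allocations}

For an allocation $Y$, let
$W(Y):=\{x\in X:x\succeq_{x_S}Y_{x_S}\}$. The allocation is {\bf stable}
if its contracts are acceptable, $Ch(Y)=Y$, and no college $c$ has a
blocking set, i.e.\ a set $Z\subseteq W(Y)_c$ with
$Ch_c(Y_c\cup Z)=Z\ne Y_c$. It is well known that, for an allocation of
acceptable contracts,
\begin{equation}\label{stable}
Y\text{ is stable}\iff Ch(W(Y))=Y.
\end{equation}
Indeed, let $Z=Ch_c(W(Y)_c)$. If $Z\ne Y_c$, then $Z$ is a blocking set
by IRC. If $Z=Y_c$, then by IRC college $c$ chooses $Y_c$ from every set
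between $Y_c$ and $W(Y)_c$.

The two classical conditions on a choice function are the following.

\medskip\noindent
{\bf Substitutability}: $R_c(Z)\subseteq R_c(Y)$ whenever
$Z\subseteq Y\subseteq X_c$.

\medskip\noindent
{\bf Law of Aggregate Demand}: $|Ch_c(Z)|\le|Ch_c(Y)|$ whenever
$Z\subseteq Y\subseteq X_c$.

\medskip
Together they imply IRC \citep{AS2013}. If
$Ch_c(Y)\subseteq Z\subseteq Y$, the first gives
$Ch_c(Y)\subseteq Ch_c(Z)$ and the second gives equality.

\subsection{Mechanisms}

A {\bf mechanism} $\M$ maps preference profiles to allocations. It is
{\bf stable} for $Ch$ if its outcome is always stable. It is
{\bf group-strategy-proof} if no nonempty set of students can make each
of its members strictly better off by misreporting, and
{\bf strategy-proof} if no single student can do so.

The {\bf cumulative offer algorithm} proceeds in rounds. In round $t$,
every student applies under his best acceptable contract that has not
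been rejected before, if he has one. The {\bf offer set} $A^t$ consists
of all applications of rounds $1,\dots,t$, with $A^0=\emptyset$, and the
contracts in $R(A^t)$ are rejected. The algorithm ends with the first
round $\tau$ in which no application of that round is rejected. Its
outcome is $Ch(A^\tau)$. The {\bf deferred acceptance mechanism} is
computed in the same way, except that colleges choose from the current
round's applications only.

\section{Results}

\subsection{Equivalent Choice Functions}

\noindent
{\bf Equivalence}: Two choice profiles are equivalent if, at every
preference profile, they lead to the same cumulative offer outcome. Two
choice functions for $c$ are equivalent if they give equivalent profiles
whatever the choice functions of the other colleges.

\medskip
To describe what college $c$ can observe, we call
$A\to A\cup\{x\}$ a {\bf step} if $A\subseteq X_c$,
$x\in X_c\setminus A$, and
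\[
\text{every contract above $x$ lies in $R_c(A)$.}
\]
We write $A\reach B$ if a chain of zero or more steps leads from $A$ to
$B$. A set $A$ is {\bf observable} if $\emptyset\reach A$. Observable
sets satisfy $\U(A)=A$.

\medskip\noindent
{\bf Observable Substitutability}: $R_c(A)\subseteq R_c(B)$ whenever
$\emptyset\reach A\reach B$.

\medskip\noindent
{\bf Observable Law of Aggregate Demand}: $|Ch_c(A)|\le|Ch_c(B)|$
whenever $\emptyset\reach A\reach B$.

\medskip
These are exactly the conditions used by
\citet{Schlegel2020}.\footnote{He states them for sequences in which
each contract $x$ is preceded by all contracts above it, and $x_S$ is
not chosen from the set $A$ of preceding contracts. Repetitions change
no set and can be deleted. Since $\U(A)=A$, no contract in $A$ is below
a new contract $x$. So the two requirements together say that all
contracts above $x$ lie in $R_c(A)$, and his sequences are our chains of
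steps from $\emptyset$.} Under observable substitutability,
\begin{equation}\label{above}
\text{every contract above a member of an observable set $A$ lies in
$R_c(A)$,}
\end{equation}
because it had been rejected when that member was added.

\begin{theorem}\label{main}
Let $Ch_c$ satisfy observable substitutability and the observable law of
aggregate demand. Then $Ch_c$ is equivalent to a choice function $Ch'_c$
that is monotone in contract terms and satisfies substitutability and
the law of aggregate demand.
\end{theorem}

The function in the theorem is Schlegel's {\bf virtual choice function},
which we write as
\begin{equation}\label{virtual}
Ch'_c(Y):=Y^{\min}\setminus R_c(Y^\vee),\qquad
Y^\vee:=\bigcup\{A\subseteq\U(Y):A\text{ is observable}\}.
\end{equation}
The set $Y^\vee$ plainly grows with $Y$. Because observable sets can be
merged, it is observable and grows by steps, so the observable
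conditions apply to it. Appendix~\ref{app:main} gives the proof.

\begin{example}
In Example~1 of \citet{Schlegel2020}, one student has contracts $a_1$
above $a_0$, another has $b_1$ above $b_0$, and the college ranks
\[
\{a_0,b_0\}\succ\{a_0,b_1\}\succ\{a_1,b_0\}\succ\{a_0\}\succ\{a_1\}
\succ\{b_0\}\succ\{b_1\}\succ\emptyset.
\]
The observable sets are $\{a_1,b_1,b_0\}$ and the subsets of
$\{a_1,b_1\}$. For $Y=\{a_0,b_1\}$ we get $Y^\vee=\{a_1,b_1\}$, from
which $b_1$ is rejected. Hence $Ch'_c(Y)=\{a_0\}$, although
$Ch_c(Y)=Y$.\qed
\end{example}

The converse is proved in Appendix~\ref{app:converse}.

\begin{theorem}\label{converse}
Let $Ch$ be equivalent to a profile $Ch'$ that satisfies
substitutability. Then, for each college $c$, the functions $Ch_c$ and
$Ch'_c$ agree on all sets that are observable under $Ch_c$. In
particular, $Ch$ satisfies observable substitutability, and it satisfies
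the observable law of aggregate demand if $Ch'$ satisfies the law of
aggregate demand.
\end{theorem}

\begin{remark}\label{unique}
The function in Theorem~\ref{main} is unique. Let $Ch''_c$ have the
stated properties. Monotonicity and IRC give $Ch''_c(Y)=Ch''_c(\U(Y))$.
Theorem~\ref{converse}, with the other colleges choosing nothing, gives
$Ch''_c(Y^\vee)=Ch_c(Y^\vee)$. As $Y^\vee\subseteq\U(Y)$, monotonicity
and substitutability yield $Ch''_c(Y)\subseteq Ch'_c(Y)$. The law of
aggregate demand and identity~\eqref{size} in the appendix yield
$|Ch''_c(Y)|\ge|Ch_c(Y^\vee)|=|Ch'_c(Y)|$. Hence $Ch''_c=Ch'_c$.\qed
\end{remark}

\subsection{A Maximal Domain Result}

The next two propositions connect the observable conditions with
mechanisms. They are proved in Appendices~\ref{app:sufficient}
and~\ref{app:necessary}. A choice function has {\bf unit demand} if it
never chooses more than one contract.

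\begin{proposition}\label{sufficient}
If all colleges satisfy both observable conditions, then the deferred
acceptance mechanism is stable and group-strategy-proof.
\end{proposition}

Necessity requires competition. A {\bf rival} of $c$ is another college
that has a contract in $X$ with every student who has one with $c$.

\begin{proposition}\label{necessary}
Suppose that $c$ has a rival and that $Ch_c$ violates one of the
observable conditions. Then, for some unit demand choice functions of
the other colleges, no mechanism is stable and strategy-proof.
\end{proposition}

A set of choice profiles is a {\bf Cartesian} domain if it is a product
over colleges. It is {\bf unital} if it contains all unit demand
profiles. Let $\mathcal{D}^*$ be the set of profiles that are equivalent
to a profile satisfying substitutability and the law of aggregate
demand.

\begin{corollary}\label{domain}
Suppose that every college has a rival. Then $\mathcal{D}^*$ is the
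unique maximal Cartesian, unital domain in which every profile admits a
stable and strategy-proof mechanism. The same holds with
group-strategy-proofness in place of strategy-proofness.
\end{corollary}

\begin{proof}
By Theorem~\ref{converse} and by Theorem~\ref{main}, applied to one
college at a time, $\mathcal{D}^*$ consists of the profiles in which
every college satisfies both observable conditions. So it is Cartesian,
and Proposition~\ref{sufficient} supplies the mechanism. For a unit
demand function and $Z\subseteq Y$, IRC gives $Ch_c(Z)=Ch_c(Y)$ unless
$Ch_c(Y)$ is a single contract outside $Z$. Both classical conditions
follow, so $\mathcal{D}^*$ is unital. Finally, a Cartesian, unital
domain that is not contained in $\mathcal{D}^*$ contains one of the
profiles of Proposition~\ref{necessary}.
\end{proof}

\begin{remark}
Rivals exist if $|C|\ge2$ and every college-student pair has a contract.
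An assumption of this kind is left implicit in Corollary~2 of
\citet{Schlegel2020}, and it cannot be omitted. Take one college, one
term and two students, and let the college want both students or
neither. Observable substitutability fails, yet letting the college
choose from the acceptable contracts is stable and strategy-proof.
Theorems~\ref{main} and~\ref{converse} and
Proposition~\ref{sufficient} need no such assumption.\qed
\end{remark}

\section{Conclusion}

With monotone preferences, the contracts that a college must reject
before it can receive a given offer are the same at every preference
profile. For this reason, offers made at different profiles can be
merged. Merging all observable subsets of $\U(Y)$ produces the
equivalent choice function. Merging truthful with manipulated offers
rules out profitable group deviations. We only ever compare contracts of
the same college-student pair, so the proofs also cover orders on terms
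that vary from pair to pair.

\appendix

\section{Proof of Theorem~\ref{main}}\label{app:main}

\begin{lemma}\label{merge}
Let $Ch_c$ satisfy observable substitutability.
\begin{enumerate}
\item If $A$ and $B$ are observable, then $A\reach A\cup B$. In
particular, $A\cup B$ is observable.
\item The offer sets of the cumulative offer algorithm satisfy
$A^0_c\reach A^1_c\reach\cdots$, whatever the preferences and the other
choice functions.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, we use induction on $|A|+|B|$. The case
$B=\emptyset$ is trivial. Otherwise there is a step
$B'\to B=B'\cup\{x\}$ with $B'$ observable. Put $D=A\cup B'$. The
induction hypothesis for $(A,B')$ and for $(B',A)$ gives $A\reach D$ and
$B'\reach D$. So every contract above $x$ lies in
$R_c(B')\subseteq R_c(D)$, and $A\reach D\reach D\cup\{x\}=A\cup B$.

For the second part, suppose that $A^0_c\reach\cdots\reach A^t_c$. If
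$x\in A^{t+1}_c$, the contracts above $x$ have been rejected by round
$t$, so they lie in $R_c(A^t_c)$ and $A^t_c\cup\{x\}$ is observable.
Taking the union over these $x$, the first part gives
$A^t_c\reach A^{t+1}_c$.
\end{proof}

\begin{proof}[Proof of the theorem]
Define $Ch'_c$ by~\eqref{virtual}. It selects a subset of the allocation
$Y^{\min}$, so it is monotone in contract terms. IRC follows from the
two classical conditions, which we now check. Let
$Z\subseteq Y\subseteq X_c$. Since $Z^\vee\subseteq Y^\vee$,
Lemma~\ref{merge} gives $\emptyset\reach Z^\vee\reach Y^\vee$.

\smallskip\noindent
\emph{Substitutability.} If $Ch'_c$ rejects $x$ from $Z$, then either
$Z$ contains a contract below $x$, or
$x\in R_c(Z^\vee)\subseteq R_c(Y^\vee)$. In both cases it rejects $x$
from $Y$.

\smallskip\noindent
\emph{Law of aggregate demand.} As $|Ch_c(Z^\vee)|\le|Ch_c(Y^\vee)|$, it
suffices to show that, for all $Y$,
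\begin{equation}\label{size}
|Ch'_c(Y)|=|Ch_c(Y^\vee)|.
\end{equation}
We check that both sides count the same students. Only a student $s$
with a contract $y\in Y^{\min}$ can be counted. If $y\in R_c(Y^\vee)$,
then by~\eqref{above} all his contracts in $Y^\vee$ are rejected, and
neither side counts him. Otherwise the left side counts him. Let $x$ be
his highest contract with $c$ outside $R_c(Y^\vee)$. Then
$Y^\vee\cup\{x\}$ is an observable subset of $\U(Y)$. Hence
$x\in Y^\vee$, so $x\in Ch_c(Y^\vee)$ and the right side counts him too.

\smallskip\noindent
\emph{Equivalence.} For observable $A$ we have $A^\vee=A$,
so~\eqref{above} gives $Ch'_c(A)=A^{\min}\setminus R_c(A)=Ch_c(A)$. By
Lemma~\ref{merge}, the algorithm presents only observable sets to $c$.
It therefore runs identically under $Ch_c$ and $Ch'_c$.
\end{proof}

\section{Proof of Theorem~\ref{converse}}\label{app:converse}

\begin{proof}
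We show by induction on $|B|$ that $Ch_c(B)=Ch'_c(B)$ for every $B$ that
is observable under $Ch'_c$. This suffices, since every chain of steps
from $\emptyset$ under $Ch_c$ is then, step by step, also a chain under
$Ch'_c$.

As $\U(B)=B$, there is a preference profile at which exactly the
contracts in $B$ are acceptable. Let
$A^1\subseteq\dots\subseteq A^\tau\subseteq B$ be the offer sets under
$Ch'$. By Lemma~\ref{merge} for $Ch'_c$, they are observable and
$A^\tau\reach B$. If $A^\tau\ne B$, the first step from $A^\tau$ adds an
acceptable contract whose student has had all better contracts rejected,
so the algorithm would not have ended. Hence $A^\tau=B$.

By the induction hypothesis, $Ch_c$ and $Ch'_c$ agree on every
$A^t\ne B$. So the algorithm also reaches the offer set $B$ under $Ch$,
after which no new offer is possible. The two outcomes are thus
$Ch_c(B)$ and $Ch'_c(B)$, and they are equal by equivalence.
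\end{proof}

\section{Proof of Proposition~\ref{sufficient}}\label{app:sufficient}

\begin{proof}
By Lemma~\ref{merge}, the cumulative offer algorithm never chooses a
contract that it has rejected before. So $Ch(A^t)$ consists of
applications of round $t$ and is an allocation. By IRC, deferred
acceptance makes the same choices in every round. Each student applies
in order of preference, so the outcome $Y=Ch(A^\tau)$ satisfies
$W(Y)=A^\tau$. It is stable by~\eqref{stable}.

Now let $Y$ be the truthful outcome. Suppose that a misreport benefits
every member of a nonempty coalition and leads to the final offer set
$B$ and the outcome $Z=Ch(B)$. Let $G$ be the set of all students with
$Z_s\succ_sY_s$. It contains the coalition. For each $s\in G$, $Z_s$ is
a contract that is rejected in the truthful run. Let $A$ be the first
truthful offer set from which all these contracts are rejected. Some
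$s^*\in G$ has just had his application rejected, so
$Ch(A)_{s^*}=\emptyset$.

Put $V=Ch(A\cup B)$. By Lemma~\ref{merge}, at each college $c$ both
$A_c\reach A_c\cup B_c$ and $B_c\reach A_c\cup B_c$. Hence $V$ avoids
$R(A)\cup R(B)$, and $|V|\ge|Z|$. We count $V$ student by student.
\begin{itemize}
\item If $s\notin G$, then $s$ reports truthfully and
$Y_s\succeq_sZ_s$. So $A_s\subseteq B_s$, and $V_s\subseteq Z_s$.
\item If $s\in G$, then
$B_s\subseteq Z_s\cup R(B)\subseteq R(A)\cup R(B)$. So
$V_s\subseteq Ch(A)_s$ and $|V_s|\le1=|Z_s|$, with strict inequality for
$s^*$.
\end{itemize}
Summing gives $|V|<|Z|$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{necessary}}\label{app:necessary}

A student's {\bf list} is his ranking of his acceptable contracts. A
list in which each contract is preceded by all contracts above it
extends to a monotone preference, and any extension will do below. A
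{\bf truncation} of a preference profile shortens one or more lists to
initial segments.

It is convenient here to make offers one at a time. A {\bf schedule} at
$\succeq$ is a sequence of distinct acceptable contracts, continued as
long as possible, subject to one rule: $x$ may be offered when all
contracts that $x_S$ prefers to $x$ are rejected from the set of earlier
offers. The offers to any one college then form a chain of steps. We
call $\succeq$ {\bf regular} if in none of its schedules a rejected
contract is later chosen.

\begin{lemma}\label{truncate}
Let $\M$ be stable and strategy-proof, and let every truncation of
$\succeq$ be regular. If $E$ is the set of offers in a schedule at
$\succeq$, then $W(\M(\succeq))=E$, and hence $\M(\succeq)=Ch(E)$.
\end{lemma}

\begin{proof}
The last claim follows from~\eqref{stable}. For the first, we use
induction on the total length of the lists. Let $Y=\M(\succeq)$ and
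$W=W(Y)$. Both $W_s$ and $E_s$ are initial segments of the list of $s$.
Suppose that they differ for some $s$, and obtain $\succeq'$ by cutting
his list to the shorter one. By the induction hypothesis, every schedule
at $\succeq'$ has outcome $\M(\succeq')$.

If $W_s\subsetneq E_s$, then $Y_s$ is a contract in $W_s$. Stop the
schedule just before the first offer of $s$ outside $W_s$, when all of
$W_s$ is rejected, and complete it to a schedule at $\succeq'$. By
regularity, $s$ ends up unmatched. So with true preference $\succeq'_s$
he gains by reporting $\succeq_s$.

If $E_s\subsetneq W_s$, the given schedule is also a schedule at
$\succeq'$. Since $s$ could not continue at $\succeq$, he has a contract
in $Ch(E)=\M(\succeq')$. It is better than $Y_s$, so with true
preference $\succeq_s$ he gains by reporting $\succeq'_s$.
\end{proof}

\begin{proof}[Proof of the proposition]
Let $d$ be a rival of $c$, and let $d_i$ be its highest contract with
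student $i$. College $d$ chooses the best available contract under a
strict ranking, specified below as far as it matters. So it never takes
back a rejection. All colleges other than $c$ and $d$ choose nothing.

Take a step $A\to A\cup\{x\}$, with $A$ observable, at which $Ch_c$
violates an observable condition. Let $s=x_S$, and let $\alpha$ be the
sequence of contracts added in a chain of steps from $\emptyset$ to $A$.
The choice changes at the step, so $x\in Ch_c(A\cup\{x\})$ by IRC. In
each of two cases, we suppose that $\M$ is stable and strategy-proof and
derive a contradiction.

\smallskip\noindent
\emph{Case 1: observable substitutability fails.} Choose the step to
violate this condition with $|A|$ minimal. Take
$y\in R_c(A)\cap Ch_c(A\cup\{x\})$. Its student $r$ differs from $s$,
because $x$ is chosen too. By minimality, \eqref{above} holds for $A$.

Let every student list his contracts in $A\cup\{x\}$. If $y$ is last on
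the list of $r$, add $d_r$ after $y$, insert $d_s$ just before $x$, and
let $d$ prefer $d_r$ to $d_s$. In either event $y$ is now not last, and
there is a schedule that offers every listed contract: $\alpha$, then
$d_r,d_s$ if they are listed, then $x$.

In a schedule at a truncation, $c$ receives a proper subset of
$A\cup\{x\}$. Indeed, either one of these contracts has been deleted, or
only $d_r$ has, in which case $d_s$ is never rejected and $x$ is never
offered. By minimality, every truncation is therefore regular.
Lemma~\ref{truncate} shows that $r$ receives $y$, and also that he
weakly prefers every contract on his list to what he receives. This is
impossible, since $y$ is not last.

\smallskip\noindent
\emph{Case 2: only the observable law of aggregate demand fails.} Now
every profile is regular, so by Lemma~\ref{truncate} any schedule
computes $\M$. As $x$ is chosen and the number of chosen contracts
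falls, two contracts $y,z\in Ch_c(A)$ are rejected from $A\cup\{x\}$.
The students $p=y_S$, $q=z_S$ and $s$ are distinct. By~\eqref{above},
$y,z\in A^{\min}$, and all of $A_p\cup A_q$ is rejected from
$A\cup\{x\}$.

Let $d$ prefer $d_q$ to $d_p$ to $d_s$. Student $q$ lists $A_q$ and then
$d_q$, and each $i\notin\{p,q,s\}$ lists $A_i$. For $p$ and $s$ we
consider two lists each:
\begin{align*}
p:&\quad L=(A_p\setminus\{y\},\,y,\,d_p),
  &&L'=(A_p\setminus\{y\},\,d_p,\,y),\\
s:&\quad K=(A_s,\,x),
  &&K'=(A_s,\,d_s,\,x).
\end{align*}
At $(L,K)$, the schedule $\alpha,x,d_q,d_p$ leaves $p$ unmatched. At
$(L,K')$, the schedule $\alpha,d_s$ gives him $y$. Since $L$ and $L'$
contain the same contracts, strategy-proofness implies that $p$ is
unmatched at $(L',K)$ and matched at $(L',K')$.

However, these two profiles have the same outcome. Take a schedule at
$(L',K)$ that starts with the part of $\alpha$ before $y$, followed by
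$d_p$. If it does not contain $x$, it is also a schedule at $(L',K')$.
If it does, insert $d_s$ just before $x$. As $d_p$ has been offered,
$d_s$ is rejected at once and affects no choice. So we obtain a schedule
at $(L',K')$ with the same outcome, a contradiction.
\end{proof}

\end{document}
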